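\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{Rthm}{Rigidity Theorem}
\newtheorem*{Clem}{Covering Lemma}
\newtheorem*{Dlem}{Distortion Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

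\title{Geometry and universality of non-renormalizable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We show that the series of Branner, Hubbard and Yoccoz decides the geometry of a non-renormalizable puzzle of bounded type, with any number of critical points of any degrees. For periodic combinatorics, divergence sends the moduli of the nest to infinity, at an exponential rate that is read from the series. Convergence gives universality: the pieces converge in shape, quasiconformal conjugacies are $C^{1+\beta}$ on the postcritical set, and the return maps converge to a hyperbolic fixed point of renormalization, with one unstable direction for each critical point. This yields Feigenbaum scaling at non-renormalizable points of the Multibrot sets.}
\end{abstract}

\maketitle

\section{Introduction}

The principal nest of a non-renormalizable quadratic polynomial degenerates: its moduli grow at least linearly along the non-central levels \cite{L2}. When the combinatorics repeats from level to level, the degeneration can be described exactly. This was done for the Fibonacci map in \cite{LM,L1,W}. P\'erez \cite{P} extended the description to $Q$-recurrent maps, whose pieces converge in shape to the filled Julia set of a critically periodic polynomial $Q$ and whose moduli obey a linear recursion.

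In higher degree a second behavior appears. The real Fibonacci map of even degree $d\ge4$ has bounded geometry, and its return maps converge to a cycle of renormalization, which Smania \cite{S} proved to be hyperbolic. On the other hand, there are real cubic maps with two critical points whose geometry decays \cite{SV,JM}. These results concern particular real combinatorics. For general complex maps, lower bounds on moduli and quasiconformal rigidity are known \cite{KL2,KvS}, but they do not tell which behavior occurs.

We show that the answer is given by the {\it Yoccoz series}
$$Y(g)=\sum_{t\ge0}\frac1{\deg\big(g^t|W_t\big)},$$
where $g$ is a first return map, in the form of a box map, and $W_t$ is the piece of depth $t$ around a critical point. Branner and Hubbard \cite{BH}, and Yoccoz, used the divergence of this series in degree two to prove that pieces shrink. Roughly, $g$ has {\it bounded type} if the critical orbits return to each piece of depth $t$ that they visit in a time comparable to $t$. It has {\it periodic type} if it is topologically conjugate to one of its own return maps. Exact definitions are given in Section \ref{sect:basic}. No symmetry is assumed, and the number and degrees of the critical points are arbitrary.

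\begin{thm*}
Let $g$ have periodic type. If $Y(g)<\infty$, the moduli of its nest are bounded. If $Y(g)=\infty$, they tend to infinity, and their exponential growth rate is that of the blocks of the series. More generally, a map of bounded type has bounded geometry if and only if its Yoccoz series, started at an arbitrary depth, is uniformly bounded.
\end{thm*}

For the combinatorics of \cite{P} the series can be computed.

\begin{thm*}
A map with one critical point, of degree $d$, and with $Q$-recurrent itineraries of period $m$ has bounded geometry if and only if $m<d$.
\end{thm*}

Bounded geometry forces rigidity.

\begin{thm*}
If $g$ has bounded type and bounded geometry, every quasiconformal conjugacy from $g$ to another box map is $C^{1+\beta}$-conformal at all points of the postcritical set.
\end{thm*}

Together with the first theorem, our main result characterizes the periodic combinatorics that display universality.

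\begin{thm*}
Let $f$ be a polynomial with $b$ distinct critical points that induces a box map $g$ of periodic type with $Y(g)<\infty$. Then the nest pieces converge in shape, and the rescaled return maps converge exponentially to a fixed point of renormalization that depends only on the combinatorics. This fixed point is hyperbolic, its unstable manifold has dimension $b$, and the polynomials with the critical multiplicities of $f$ cross its stable manifold transversally.
\end{thm*}

With one critical point, this becomes a scaling law in the parameter plane.

\begin{thm*}
Let $z^d+a_\infty$ be as in the previous theorem. There is a constant $\delta$, with $|\delta|>1$ and depending only on the combinatorics, such that the families of return maps near $a_\infty$ converge when the parameter is magnified by $\delta^n$. There are centers of hyperbolic components $a_n$ such that $\delta^n(a_n-a_\infty)$ has a non-zero limit.
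\end{thm*}

\subsection{Paper structure}
Section \ref{sect:basic} fixes notation. In Section \ref{sect:annuli} we prove a two-sided recursion for moduli whose coefficients are blocks of the Yoccoz series. It extends the recursion of \cite{P} and plays the role of Thurston's inequality \cite{DH}. The lower bounds that it needs follow the scheme of Kahn and Lyubich \cite{KL2}.

Section \ref{sect:bounded} completes the criterion for bounded geometry, and Section \ref{sect:asymp} treats rigidity and shape. Both adapt McMullen's ideas of deep points and inflexibility \cite{Mc2}.

Section \ref{sect:param} contains hyperbolicity and the results on parameter space. There we use Lyubich's splitting of tangent vectors \cite{L4} and an infinitesimal pull-back argument, in the spirit of \cite{ALM,S}. The analytic tools are collected in an appendix.

\section{Basic notions}\label{sect:basic}

\subsection{Box maps}
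A {\bf box map} is a holomorphic map $g:U\to V$, where $U$ and $V$ are finite unions of Jordan domains with disjoint closures, $\overline U\subset V$, and each component of $U$ is mapped properly onto a component of $V$. We always assume that $g$ has a critical point and that no critical orbit leaves $U$. We fix one critical point $c_0$. The {\bf postcritical set} $P$ is the closure of the critical orbits, critical points included.

A {\bf piece} of depth $t$ is a component of $g^{-t}(V)$, and its {\bf degree} is the degree of $g^t$ on it. A {\bf $P$-piece} is a piece that meets $P$. We write $W_t(x)$ for the piece of depth $\lfloor t\rfloor$ that contains $x$, and put
$$r_t(x)=\diam W_t(x),\qquad \mu(t)=\md\big(W_t(c_0)\setminus W_{2t}(c_0)\big).$$
In the notation for annuli, the closure of the inner disk is understood. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants that may depend on $g$ but not on points or depths. Likewise, $C$ and $\kappa$ denote large and small positive constants.

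\subsection{Bounded type}
\begin{defn}
The map $g$ has {\bf bounded type} if there is a $B$ such that, for every $x\in P$ and every $P$-piece $W$ of depth $t\ge1$:
\begin{itemize}
\item[{\bf B1}] the orbit of $x$ enters $W$ at some time not larger than $Bt$;
\item[{\bf B2}] any two visits of this orbit to $W$ are at least $t/B$ iterates apart.
\end{itemize}
Such a map has {\bf bounded geometry} if $\mu(t)$ is bounded.
\end{defn}

This is the puzzle version of linear recurrence for subshifts \cite{DHS}. For $t\ge s\ge1$, define
$$e_s(t)=\deg\big(g^{t-s}|W_t(c_0)\big),\qquad Y_s=\frac1s\sum_{t\ge s}\frac1{e_s(t)}.$$
Thus $Y_s$ is the Yoccoz series started at depth $s$, with time measured in units of the return time to that depth.

\begin{lemma}\label{lem:count}
Let $g$ have bounded type, $x\in P$ and $1\le s\le t$.
\begin{itemize}
\item[(a)] The degree of $g^{t-s}$ on $W_t(x)$ is at most $C^{t/s}$.
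\item[(b)] The number of $P$-pieces of depth $t$ in $W_s(x)$ is $\asymp t/s$.
\end{itemize}
\end{lemma}

\begin{proof}
An intermediate image of $W_t(x)$ that contains a critical point $c$ lies in $W_s(c)$. By {\bf B2}, this happens at most $1+Bt/s$ times for each $c$, which gives (a).

The orbit of $x$ visits all $P$-pieces of depth $t$ by the time $Bt$, and meanwhile it visits $W_s(x)$ at most $1+B^2t/s$ times. Conversely, before the time $t/B$ it makes $\gtrsim t/s$ visits to $W_s(x)$, and they fall in different pieces of depth $t$.
\end{proof}

\subsection{Periodic type}\label{sub:periodic}
A box map is {\bf non-renormalizable} if no critical point lies in a periodic component of $\bigcap_t g^{-t}(V)$. Topological conjugacies are assumed to preserve orientation and to extend to $\overline V$.

\begin{Rthm}[\cite{KvS}; see also \cite{CDKS}]
Every infinite nest of pieces of a non-renormalizable box map shrinks to a point. If two such maps, with domains and ranges bounded by piecewise smooth quasicircles, are topologically conjugate, then they are quasiconformally conjugate.
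\end{Rthm}

The statement in \cite{KvS} asks for a quasiconformal map that is a conjugacy on $\partial U$ and realizes the combinatorial equivalence. One obtains it from the topological conjugacy by an isotopy.

Let $V'$ be a disjoint union of critical pieces of positive depth that contains all critical points. Restrict the first return map to $V'$ to the components of its domain that meet the critical orbits. If the result is a box map, we call it a {\bf generalized renormalization} of $g$.

\begin{defn}
A non-renormalizable box map $g$, with $U$ and $V$ bounded by piecewise smooth quasicircles, has {\bf periodic type} if:
\begin{itemize}
\item[{\bf P1}] each component of $V$ contains exactly one critical point, no positive iterate of a critical point is critical, and every critical orbit visits every component of $U$;
\item[{\bf P2}] $g$ is topologically conjugate to one of its generalized renormalizations.
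\end{itemize}
\end{defn}

In this situation let $h:V\to V'$ be a quasiconformal conjugacy. We are free to replace $h$ by an iterate, so we assume that it fixes every critical point. Put
$$U_n=h^n(U),\qquad V_n=h^n(V),\qquad g_n=h^n\circ g\circ h^{-n}:U_n\to V_n.$$
Then $g_n$ is a generalized renormalization of $g$, and $g_{n+1}$ is made of the branches of $g_n$ in the same way for all $n$. Let $V_n(c)$ be the component of $V_n$ around $c$, and let $D_n$ be the least depth of these components.

\begin{lemma}\label{lem:periodic}
A map of periodic type has bounded type. The depths of the $V_n(c)$ and the return times of $g_n$ are all $\asymp D_n\asymp\Lambda^n$, for some $\Lambda>1$.
\end{lemma}

\begin{proof}
The pieces $V_n(c)$ shrink to $c$. By {\bf P1}, the return times tend to infinity, and for large $n$ every branch of $g_n$ follows a critical orbit long enough to visit all components of $U$. Hence the matrix that counts the visits of the branches of $g_1$ to the components of $U$ is primitive. The return times of $g_n$ are the row sums of its $n$-th power, so they are $\asymp\Lambda^n$ with $\Lambda>1$. A fixed positive iterate of $g_n$ maps $V_{n+1}(c)$ onto a component of $V_n$, so the depths are $\asymp\Lambda^n$ as well.

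It is enough to check {\bf B1} and {\bf B2} on the critical orbits, for a $P$-piece $W$ of large depth $t$. Take the least $n$ with $D_n\ge t$. Then some component of $U_n$ passes inside $W$ before it returns to $V_n$. By primitivity, every branch of $g_{n+k}$ passes through that component, with $k$ fixed. This gives {\bf B1}.

Next, take the largest $n$ for which the sum of any depth in $V_n$ and any return time of $g_n$ is at most $t$. Then an iterate of $g$ maps $W$ into $V_n$. Two visits to $W$ are thus separated by at least one return time of $g_n$, which gives {\bf B2}.
\end{proof}

After a further replacement of $h$, every depth in $V_{n+1}$ is at least twice every depth in $V_n$.

A polynomial $f$ {\bf induces} $g$ if $U$ contains its critical points and, on each component $U'$ of $U$, we have $g=f^T$ with $f^i(U')\cap V=\emptyset$ for $0<i<T$.

\begin{note}
The real Fibonacci polynomials are the basic examples of periodic type. Further ones, real or not, come from the parapuzzle \cite{L3,AKLS} when an admissible choice of returns is repeated periodically.
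\end{note}

\section{Growth of annuli}\label{sect:annuli}
In this Section $g$ has bounded type.

\subsection{Lower bounds}
\begin{prop}\label{prop:bounds}
There are an integer $K_0$ and a $p>0$ such that, for all $x\in P$ and $t,K\ge1$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\md\big(W_t(x)\setminus W_{K_0t}(x)\big)\ge1,\qquad \D\big(x,2r_{K_0t}(x)\big)\subset W_t(x),\\
r_{Kt}(x)\lesssim K^{-p}\,r_t(x).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
For $t$ a power of $2$, let $m(t)$ be the minimum of $\md(W_t(x)\setminus W_{2t}(x))$ over $x\in P$. By Appendix A, it suffices to show that $\inf m(t)>0$. Otherwise there are large $t$ such that $m(t)$ is arbitrarily small and not larger than any previous value. Let $x$ realize $m(t)$. Fix a large $k$ and put $s=2^{-k}t$ and $y=g^{t-s}(x)$. Consider the covering
$$g^{t-s}:\big(W_t(x),W_{3t/2-s}(x),W_{2t}(x)\big)\longrightarrow\big(W_s(y),W_{t/2}(y),W_{t+s}(y)\big).$$
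By Lemma \ref{lem:count}, its degree is bounded in terms of $k$, and its degree on the middle disk has a bound $d_0$ independent of $k$. The collar $W_{t/2}(y)\setminus W_{t+s}(y)$ has modulus at least $m(t)$. The Gr\"otzsch inequality and the Covering Lemma, with $\eta=\frac12$, give
$$k\,m(t)\le\md\big(W_s(y)\setminus W_{t+s}(y)\big)<4d_0^2\,m(t).$$
This is false for $k\ge4d_0^2$.
\end{proof}

In particular, $P$-pieces shrink to points. By Lemma \ref{lem:count}, $P$ is a Cantor set, and by {\bf B1}, $g(P)=P$. The next lemma says that a single number describes all annuli of a given order of depth.

\begin{lemma}\label{lem:compare}
Fix $K>1$. Let $x\in P$, let $t$ be large, and suppose that $u/t\in[1/K,K]$ and $u'/u\in[1+1/K,K]$. Then, with constants that depend on $K$,
$$\md\big(W_u(x)\setminus W_{u'}(x)\big)\ \asymp\ 1+\log\frac{r_u(x)}{r_{u'}(x)}\ \asymp\ \mu(t).$$
\end{lemma}

\begin{proof}
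The first quantity is $\lesssim$ the second, by Appendix A. It remains to bound the second by $\md(W_v(x')\setminus W_{v'}(x'))$, for any other triple $(x',v,v')$ of the same kind. Let $s$ be a multiple of $K_0$ close to $\eps t$, where $\eps=\eps(K)$ is small.

Cover $[u,u']$ by boundedly many intervals $[j,j+s]$ with $j\ge u$. For each of them, put $y=g^{j-s}(x)$ and apply the Distortion Lemma, with $e=1$, to the map $g^{j-s}$ onto $W_{s/K_0}(y)$. Its degree is bounded, and \eqref{eq:bounds} provides the required annulus. Hence, for one of these points $y$,
$$1+\log\frac{r_u(x)}{r_{u'}(x)}\ \lesssim\ 1+\log\frac{r_s(y)}{r_{2s}(y)}\ \lesssim\ \md\big(W_{s/K_0}(y)\setminus W_{2s}(y)\big).$$
The last step uses $\D(y,2r_s(y))\subset W_{s/K_0}(y)$.

The orbit of $x'$ enters $W_{2s}(y)$ at a time $i\in[v,v+2Bs]$. Pull the last annulus back by $g^i$. The degree is bounded, and the two resulting pieces have depths in $[v,v']$ if $\eps$ is small.
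\end{proof}

\subsection{The recursion}
\begin{prop}\label{prop:recursion}
Fix an integer $K>1$ and let $s$ be large. Let $s\le t_0<\dots<t_L$ be depths with $t_L/t_0\in[1+1/K,K]$ and $t_l-t_{l-1}\le Ks$. Suppose that at most $K$ of them lie in any interval of length $s$. Put $Z=\sum_l1/e_s(t_l)$. Then
$$C^{-1}Z\,\mu(s)\ \le\ \mu(t_0)\ \le\ CZ\,\mu(s)+C',$$
where $C$ depends only on $g$ and $K$, while $C'$ depends also on an upper bound for $t_0/s$.
\end{prop}

\begin{proof}
Write $W_t=W_t(c_0)$ and $r_t=r_t(c_0)$. The map $g^{t_l-s}$ has degree $e_s(t_l)$ on $W_{t_l}$, and it sends $W_{t_l}$ and $W_{t_l+s}$ to $P$-pieces of depths $s$ and $2s$. By Lemma \ref{lem:compare},
$$\md(W_{t_l}\setminus W_{t_l+s})\gtrsim\mu(s)/e_s(t_l).$$
When $l$ runs over one residue class modulo $K$, these annuli are disjoint and nested in $W_{t_0}\setminus W_{2t_L}$. The Gr\"otzsch inequality gives the lower bound.

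For the upper bound, let $G=g^{t_{l-1}-s}$. It sends $W_{t_{l-1}}$ to a $P$-piece of depth $s$, and $W_{t_l}$ to one of depth at most $(K+1)s$. By Lemma \ref{lem:count}, the degree of $G$ on $W_{t_l}$ is $\gtrsim e_s(t_l)$. Apply the Distortion Lemma to $G$, regarded as a map onto a piece of depth $s/K_0$. Its total degree is bounded in terms of $t_0/s$, and enters only in the additive constant:
$$\log\frac{r_{t_{l-1}}}{r_{t_l}}\le\frac{C\mu(s)}{e_s(t_l)}+C'.$$
Now add these $L\lesssim t_0/s$ inequalities and use Lemma \ref{lem:compare}.
\end{proof}

For a map of periodic type, define the {\bf blocks} of the Yoccoz series by
$$Z_k=\sum\frac1{\deg W},\qquad V_{k+1}(c_0)\subset W\subset V_k(c_0),$$
where $W$ runs over pieces. Put $\mu_n=\mu(D_n)$. By Lemma \ref{lem:compare}, $\mu_n\asymp\md(V_n(c)\setminus V_{n+1}(c))$ for every critical point $c$.

Let $t_l$ be the depths of the pieces $h^n(W)$, with $W$ as in the sum, and let $s=D_n$. Each $t_l$ is a sum of consecutive return times of $g_n$ plus the depth of a component of $V_n$. So the hypotheses of Proposition \ref{prop:recursion} hold, with $K$ independent of $n$ and $k$. Moreover, $h^n(W)$ is mapped onto a component of $V_n$ with degree $\deg W$, whence $e_s(t_l)\asymp\deg W$. We obtain, for large $n$ and all $k$,
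\begin{equation}\label{eq:recursion}
C^{-1}Z_k\,\mu_n\ \le\ \mu_{n+k}\ \le\ CZ_k\,\mu_n+C_k.
\end{equation}

\section{Bounded geometry}\label{sect:bounded}

\subsection{Levels}
In this Subsection and the next, $g$ has bounded type and bounded geometry. By Lemma \ref{lem:compare} and \eqref{eq:bounds},
\begin{equation}\label{eq:bg}
r_{2t}(x)\gtrsim r_t(x),\qquad \D\big(x,\kappa r_t(x)\big)\subset W_t(x)\qquad(x\in P).
\end{equation}
The {\bf level} $\ell(z)$ is the largest depth of a $P$-piece that contains $z$. It is infinite exactly on $P$, and $\ell(g(z))\ge\ell(z)-1$. We give $S=V\setminus P$ its hyperbolic metric. Since $g^{-1}(S)\subset S$ covers $S$, the map $g$ does not contract this metric.

\begin{lemma}\label{lem:levels}
Let $x\in P$, let $t$ be large, and let $z,z'\in W_t(x)$ have levels at most $2t$.
\begin{itemize}
\item[(a)] $\dist(z,P)\asymp r_t(x)$, and the hyperbolic density at $z$ is $\asymp1/r_t(x)$.
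\item[(b)] Points at bounded hyperbolic distance from $z$ have level $\gtrsim t$.
\item[(c)] The hyperbolic distance from $z$ to $z'$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
A point $x'\in P$ nearest to $z$ lies in $W_{t/K_0}(x)$, so $r_{2t+1}(x')\asymp r_t(x)$. As $z\notin W_{2t+1}(x')$, the estimate for the distance follows from \eqref{eq:bg}. By Lemma \ref{lem:count} and \eqref{eq:bg}, $W_t(x)$ contains two points of $P$ at distance $\asymp r_t(x)$. Comparison with the plane punctured at these points completes (a).

By (a), a path of bounded hyperbolic length that starts at $z$ stays within $O(r_t(x))$ of $x$. With \eqref{eq:bounds}, this gives (b).

If (c) fails along a sequence with $t\to\infty$, rescale by $r_t(x)$ around $x$ and pass to a limit. The sets $P$ converge to a closed set $X$, and $z,z'$ converge to points outside $X$. By \eqref{eq:bg}, for every $r>0$ each point of $X$ lies in a subset of diameter at most $r$ at distance $\gtrsim r$ from the rest of $X$. So $X$ is totally disconnected and does not separate the plane. A path that joins the two limit points in $\C\setminus X$ gives a contradiction.
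\end{proof}

\subsection{Marked disks}
\begin{defn}
A disk $\D(w,r)$ is {\bf marked} if some iterate of $g$ is univalent on it and sends $w$ into $P$.
\end{defn}

By Koebe's theorem, a univalent pull-back of a marked disk contains a marked disk of the size given by the derivative at the center. We show that marked disks abound near $P$, even at scales much smaller than the distance to $P$.

\begin{lemma}\label{lem:base}
There is an $\eps>0$ with the following property. If $x\in P$ and $t$ is large, then $W_t(x)$ contains a marked disk $\Delta$ of radius $\asymp r_t(x)$ whose center is mapped into $P$ within $(1-\eps)t$ iterates. Every $\zeta\in\Delta$ satisfies $\ell(\zeta)<2t$, and $\ell(g^j(\zeta))\ge\eps t$ for $0\le j\le2t$.
\end{lemma}

\begin{proof}
Put $s=\lceil\eps t\rceil$ and $G=g^{t-s}|W_t(x)$. The number of $P$-pieces of depth $2t$ in $W_t(x)$ is bounded independently of $\eps$. The range of $G$ contains $\gtrsim1/\eps$ $P$-pieces of depth $t+s$. Fix $\eps$ so small that one of the latter, $W'$, is not the image of one of the former. Then all points of $G^{-1}(W')$ have level less than $2t$.

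The number of critical values of $G$ is bounded. So for some constant $K\ge3$ there is a $y\in P\cap W'$ such that $W_{Kt}(y)$ contains none of them. Let $\psi$ be a branch of $G^{-1}$ on this piece. The Distortion Lemma with $e=1$, and \eqref{eq:bg}, give
$$\diam\psi\big(W_{K_0Kt}(y)\big)\gtrsim r_t(x).$$
By \eqref{eq:bounds} and Koebe's theorem, the image of $\psi$ contains a disk $\Delta$ centered at $\psi(y)$ of radius $\asymp r_t(x)$. For $\zeta\in\Delta$, the level of $g^j(\zeta)$ is at least $s$ when $j\le t-s$, and at least $Kt-2t$ when $t-s\le j\le2t$.
\end{proof}

\begin{prop}\label{prop:marked}
There are positive constants $s_0,\gamma,\kappa,C$ as follows. Let $s\ge s_0$, $x\in P$, $z\in W_s(x)$ and $0<r\le r_s(x)$. Suppose that either
$$r\ge C\big(s/\ell(z)\big)^\gamma\dist(z,P),$$
or the whole orbit of $z$ has level at least $s$. Then $\D(z,r)$ contains a marked disk $\Delta$ of radius $\kappa r$ such that
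\begin{equation}\label{eq:high}
\ell\big(g^j(\zeta)\big)\ge\kappa s\qquad\text{for }\zeta\in\Delta,\ 0\le j\le\ell(\zeta).
\end{equation}
\end{prop}

\begin{proof}
After dividing $r$ by a constant, it is enough to find $\Delta$ within distance $O(r)$ of $z$. If $|z-x'|\le r$ for some $x'\in P$, take the least $t$ with $r_t(x')\le r$. Then $t\gtrsim s$, and Lemma \ref{lem:base} gives $\Delta$.

Otherwise, put $z_j=g^j(z)$, $R_j=r|(g^j)'(z)|$ and $q_j=R_j/\dist(z_j,P)$. Thus $q_0<1$, and $q_j$ is comparable to the hyperbolic length of the $j$-th image of a tangent vector. We claim that there is a first $k$ with $q_k\ge1$, and that $z_0,\dots,z_k$ have levels at least $s$. We allow $q_k=\infty$.

Indeed, let $z_j$ have level $t\ge s$. By Lemmas \ref{lem:base} and \ref{lem:levels}(c), there is an $i\le(1-\eps)t$ such that $g^{-i}(S)$ omits a point of $S$ at bounded distance from $z_j$. So, unless $z_{j+i}\in P$, the map $g^i$ expands the metric at $z_j$ by a definite factor. During these $i$ iterates the level stays at least $\eps t$. This step can be repeated $\lfloor\log(\ell(z)/s)/\log(1/\eps)\rfloor$ times before the level falls below $s$, and the total expansion is $\gtrsim(\ell(z)/s)^\gamma$. Under the second hypothesis it can be repeated forever. The claim follows.

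Fix a small $\eta>0$. Suppose first that $q_{k-1}\ge\eta$. Apply Lemma \ref{lem:base} to the deepest $P$-piece around $z_{k-1}$. The resulting disk has radius $\asymp R_{k-1}$, and it is joined to $z_{k-1}$ by a path of bounded hyperbolic length. Continue the inverse branch of $g^{k-1}$ along this path. The distortion is bounded, so the pull-back of the disk contains a marked disk $\Delta$ of the required size and position.

Suppose now that $q_{k-1}<\eta$. All critical points belong to $P$, so $g$ is univalent on a disk around $z_{k-1}$ whose radius is a fixed fraction of $\dist(z_{k-1},P)$. If $\eta$ is small, the image of this disk contains $\D(z_k,8R_k)$. The latter lies in a $P$-piece of depth $\gtrsim s$, and the inverse branch of $g^k$ is univalent on it. As in the first paragraph, Lemma \ref{lem:base} gives a disk of radius $\asymp R_k$ in $\D(z_k,2R_k)$. Its pull-back contains $\Delta$.

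In both cases, for $j<k$ the set $g^j(\Delta)$ is at bounded hyperbolic distance from $z_j$, so its points have level $\gtrsim s$. For $m=k-1$ or $m=k$, the set $g^m(\Delta)$ lies in a disk from Lemma \ref{lem:base} with $t\gtrsim s$. If $m\le j\le\ell(\zeta)$, then $j-m\le\ell(g^m(\zeta))<2t$, and that lemma gives $\ell(g^j(\zeta))\ge\eps t$. This proves \eqref{eq:high}.
\end{proof}

\subsection{The criterion}
\begin{thm}\label{thm:criterion}
A box map of bounded type has bounded geometry if and only if $\sup_sY_s<\infty$.
\end{thm}

\begin{proof}
Suppose that $Y_s\le Y$ for all $s$, and fix a large $N$. Given $s$, there is a $t=2^ks$ with $2\le k\le N+1$ such that the terms of $Y_s$ with index in $[t,2t)$ add up to at most $Y/N$. For some residue class modulo $s$, the depths $t_l\in[t,2t)$ in that class then satisfy $\sum1/e_s(t_l)\le Y/N$. If $N$ and $s$ are large, Proposition \ref{prop:recursion} gives
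$$\mu(t_0)\le\tfrac12\mu(s)+C_N.$$
So $\mu$ is bounded along a sequence of depths with bounded ratios. By Lemma \ref{lem:compare}, it is bounded.

Conversely, assume bounded geometry. It suffices to find $\gamma'>0$ such that, for large $t/s$,
\begin{equation}\label{eq:tail}
\frac1s\sum_{t\le u<2t}\frac1{e_s(u)}\lesssim(s/t)^{\gamma'}.
\end{equation}
Write $R=r_t(c_0)$. For $u\in[t,2t)$, let $y=g^{u-s}(c_0)$. By \eqref{eq:bg}, there is a smooth function $\chi$ of bounded Dirichlet integral, compactly supported in $W_s(y)$, that equals $1$ within distance $\kappa r_s(y)$ of $P\cap W_s(y)$. Points where $\nabla\chi\ne0$ have level at most $C_1s$.

Let $F=\chi\circ g^{u-s}$ on $W_u(c_0)$, and let $E_u=\{\nabla F\ne0\}$. The Dirichlet integral of $F$ is $\lesssim e_s(u)$. Also, $F$ has compact support and equals $1$ on a disk of radius $\asymp R$ around $c_0$. Integrating along rays and using the Cauchy--Schwarz inequality, we get
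$$R\lesssim\int|\nabla F|\lesssim\big(e_s(u)\area E_u\big)^{1/2}.$$
The set $E_u$ is disjoint from $W_{u+C_1s}(c_0)$, so each point belongs to $O(s)$ of these sets. Hence the left side of \eqref{eq:tail} is $\lesssim\area(E)/R^2$, where $E=\bigcup E_u$.

Apply Proposition \ref{prop:marked} at points of $E$, with $s$ replaced by a large multiple $s'$ such that $\kappa s'>C_1s$. By \eqref{eq:high} with $j=u-s$, the disks that it provides miss every $E_u$. Thus $E$ is uniformly porous at all scales between $C(s/t)^\gamma R$ and $R$. A definite proportion of area is lost at each of $\asymp\log(t/s)$ scales, so $\area E\lesssim(s/t)^{\gamma'}R^2$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $g$ have periodic type. If $Y(g)<\infty$, then $g$ has bounded geometry. If $Y(g)=\infty$, then $\mu_n\to\infty$ and
$$\lim_{n\to\infty}\mu_n^{1/n}=\lim_{k\to\infty}Z_k^{1/k}.$$
\end{thm}

\begin{proof}
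By \eqref{eq:recursion}, the sequence $\mu_n$ is bounded as soon as $CZ_k\le\frac12$ for one $k\ge1$. This is the case when $Y(g)<\infty$.

If $Y(g)=\infty$, then $Y_1=\infty$, and $\mu_n$ is unbounded by Theorem \ref{thm:criterion}. Therefore $CZ_k>\frac12$ for all $k\ge1$. Now \eqref{eq:recursion} gives $\mu_{n+k}\gtrsim\mu_n$, so $\mu_n\to\infty$. The term $C_k$ is then negligible, and for each $k$ all limit points of $\mu_n^{1/n}$ lie between $(Z_k/C)^{1/k}$ and $(CZ_k)^{1/k}$. Let $k\to\infty$.
\end{proof}

\subsection{$Q$-recurrent maps}
Let $V$ be connected and let $g$ have one critical point, of degree $d$. In this Subsection $g_n:\bigcup_jU^n_j\to V_n$ denotes the principal nest: $g_0=g$, and $g_{n+1}$ is the generalized renormalization of $g_n$ on its critical component $V_{n+1}=U^n_0$.

Following \cite{P}, we say that $g$ has {\bf $Q$-recurrent itineraries of period} $m\ge2$ if every $g_n$ has $m$ components $U^n_0,\dots,U^n_{m-1}$, and
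$$g_n(U^{n+1}_{m-1})=U^n_0;\qquad g_n(U^{n+1}_j)\subset U^n_{j+1},\quad g_n^2(U^{n+1}_j)=U^n_0\quad(j<m-1).$$
The case $m=2$ consists of all complex Fibonacci maps. The choice among the $d$ preimages at each level need not be periodic.

\begin{thm}
Such a map has bounded geometry if and only if $m<d$. If $m\ge d$, the principal moduli $\mu_n$ tend to infinity, and $\mu_n^{1/n}$ tends to the positive root $\varrho$ of $d\,x^m=x^{m-1}+\dots+x+1$.
\end{thm}

\begin{proof}
No piece strictly inside $V_k$ meets two of the $U^k_j$. This is clear for $k=0$, and it passes from $k$ to $k+1$ by applying $g_k$. Let $w^k_j$ be the sum of $1/\deg W$ over the pieces with $U^k_j\subset W\subsetneq V_k$. The map $g_k$ has degree $d$ on the pieces counted in $w^{k+1}_0$, and degree $1$ on those counted in $w^{k+1}_j$ for $j\ge1$. The itineraries give
$$d\,w_0^{k+1}=w^k_1+w^k_0,\qquad w_j^{k+1}=w^k_{j+1}+w^k_0\ \ (0<j<m-1),\qquad w^{k+1}_{m-1}=w^k_0.$$
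Hence $d\,w_0^{k+1}=w_0^k+\dots+w_0^{k-m+1}$, and $Z_k\asymp w_0^k\asymp\varrho^k$. Note that $\varrho<1$ exactly when $m<d$.

The matrix of visits is primitive and is the same at every level, and the blocks $Z_k$ are the same for every $g_n$. Consecutive depths differ by a return time. These are the only properties used to obtain Lemma \ref{lem:periodic}, formula \eqref{eq:recursion} and Theorem \ref{thm:dichotomy}, so their conclusions hold for $g$.
\end{proof}

\section{Asymptotics}\label{sect:asymp}
From now on $g$ has bounded type and bounded geometry.

\subsection{Folds}
\begin{defn}
A {\bf $\kappa$-fold} of $\D(z,r)$ is a holomorphic map $\phi:\D(w,2\rho)\to\D(z,r)$ such that
$$\D(w,2\rho)\subset\D(z,r),\qquad\rho\ge\kappa r,\qquad\phi'(w)=0,\qquad\diam\phi\big(\D(w,\rho)\big)\ge\kappa r.$$
\end{defn}

The $\kappa$-folds of the unit disk form a compact family of non-constant maps. A map $\phi$ {\bf preserves} a Beltrami coefficient $\nu$ if $(\nu\circ\phi)\,\overline{\phi'}/\phi'=\nu$ on its domain.

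\begin{lemma}\label{lem:fold}
Every marked disk has a $\kappa$-fold that preserves all $g$-invariant Beltrami coefficients, with $\kappa$ independent of the disk.
\end{lemma}

\begin{proof}
By Koebe's theorem, it is enough to treat a disk $\D(y,r)\subset V$ with $y\in P$. Take the least $t\ge1$ with $r_t(y)<r$. Since $g(P)=P$, the point $c_0$ has a backward orbit in $P$. By {\bf B1}, there are $w\in P\cap W_t(y)$ and $k<j\le2Bt+1$ with $g^k(w)=c_0$ and $g^j(w)\in W_t(y)$. The map $g^j:W_{t+j}(w)\to W_t(y)$ has a critical point at $w$. By \eqref{eq:bounds} and \eqref{eq:bg}, it restricts to a fold with $\rho=r_{K_0(t+j)}(w)$.
\end{proof}

\begin{lemma}\label{lem:lebesgue}
Let $z$ be a Lebesgue point of $\nu\in L^\infty$. If arbitrarily small disks centered at $z$ have $\kappa$-folds that preserve $\nu$, then $\nu(z)=0$.
\end{lemma}

\begin{proof}
After rescaling, a limit fold $\phi$ preserves the constant $\nu(z)$. If this constant is not zero, then $\phi'$ is real, hence constant, hence zero. But a fold is not constant.
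\end{proof}

To make this quantitative, let $\|\nu\|_{z,r}$ be the supremum of $r^{-2}|\int\nu\psi|$ over the functions $\psi$ that vanish outside $\D(z,r)$ and have $\Lip\psi\le1/r$.

\begin{lemma}\label{lem:cancel}
For each $\kappa$ there is an $\eps\in(0,\frac12)$ as follows. If $\nu\in L^\infty$, and every disk in $\D(z,2r)$ of radius at least $\eps r$ has a $\kappa$-fold that preserves $\nu$, then
$$\|\nu\|_{z,r}\le\frac12\sup_{|z'-z|\le3r}\|\nu\|_{z',\eps r}.$$
\end{lemma}

\begin{proof}
Take counterexamples $\nu_n$ with $z=0$, $r=1$ and $\eps_n\to0$. Multiply them by constants so that the supremum equals $1$. A partition of unity at scale $\eps_n$ shows that, for $\psi$ supported in $\D(0,2)$,
$$\Big|\int\nu_n\psi\Big|\lesssim\|\psi\|_{L^1}+\eps_n\Lip\psi.$$
Hence a subsequence converges, in the sense of distributions, to some $\nu_\infty\in L^\infty$. Moreover $\int\nu_n\psi_n\to\int\nu_\infty\psi$ whenever $\psi_n\to\psi$ uniformly with bounded Lipschitz constants. This has two consequences. First, $\|\nu_\infty\|_{0,1}\ge\frac12$. Second, a limit of folds that preserve $\nu_n$ preserves $\nu_\infty$, as one sees with test functions supported where the limit is univalent. So every disk in $\D(0,2)$ has a $\kappa$-fold that preserves $\nu_\infty$. By Lemma \ref{lem:lebesgue}, $\nu_\infty=0$, a contradiction.
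\end{proof}

\subsection{Rigidity}
By \eqref{eq:bg}, $r_t(x)$ is bounded below by a negative power of $t$. So Proposition \ref{prop:marked} with $s=s_0$ gives, for a smaller $\gamma$ and some $r_0>0$:
\begin{equation}\label{eq:deep}
\begin{gathered}
\text{if }C\dist(z,P)^{1+\gamma}\le r\le r_0,\text{ then }\D(z,r)\\
\text{contains a marked disk of radius }\kappa r.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:field}
There is a $\beta>0$ as follows. If $\alpha$ is a continuous vector field on $V$ such that $\dbar\alpha$ is bounded and $g$-invariant, then for $x\in P$ there are bounded numbers $\alpha'(x)\in\C$ with
$$\alpha(z)=\alpha(x)+\alpha'(x)(z-x)+O(|z-x|^{1+\beta}).$$
\end{prop}

\begin{proof}
Let $\nu=\dbar\alpha$, let $R$ be small and put $r=R^{1+\gamma/2}$. By \eqref{eq:deep} and Lemma \ref{lem:fold}, we can iterate Lemma \ref{lem:cancel} in $\D(x,2R)$, from the scale $r$ down to the scale $CR^{1+\gamma}$. This takes $\asymp\log(1/R)$ steps. Hence $\|\nu\|_{z,r}\lesssim R^\beta$ for $z\in\D(x,R)$, where we may take $\beta<\min(1,\gamma/2)$.

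Smooth $\alpha$ by convolution at scale $r$. It changes by $O(r\log\frac1r)$, and the $\dbar$-derivative of the result is $O(R^\beta)$ on $\D(x,R)$. So there is a holomorphic function $F_R$ with $|\alpha-F_R|\lesssim R^{1+\beta}$ on that disk. Apply the Cauchy estimates to $F_R-F_{R/2}$ and sum over dyadic values of $R$. We find that $F_R'(x)$ converges with error $O(R^\beta)$, and that $|F_R''|\lesssim R^{\beta-1}$ on $\D(x,R/4)$. The expansion follows.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $h$ be a quasiconformal conjugacy from $g$ to another box map. There is a $\beta>0$ such that, uniformly for $x\in P$,
$$h(z)=h(x)+h'(x)(z-x)+O(|z-x|^{1+\beta}),\qquad h'(x)\in\C\setminus\{0\}.$$
\end{thm}

\begin{proof}
Extend the Beltrami coefficient of $h$ by zero, multiply it by $\tau\in[0,1]$, and let $h_\tau$ be the normalized solution. On $V$, the map $h$ is $h_1$ followed by a conformal map. We have $\partial_\tau h_\tau=\alpha_\tau\circ h_\tau$, where $\dbar\alpha_\tau$ is uniformly bounded and invariant under the box map $g_\tau=h_\tau\circ g\circ h_\tau^{-1}$.

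The maps $h_\tau^{\pm1}$ are uniformly quasisymmetric, and H\"older on compact sets. So \eqref{eq:bounds}, \eqref{eq:bg} and \eqref{eq:deep} hold for all $g_\tau$ with common constants, and Proposition \ref{prop:field} is uniform in $\tau$. Therefore, with a smaller $\beta$,
$$\partial_\tau\log\big(h_\tau(z)-h_\tau(x)\big)=\alpha_\tau'\big(h_\tau(x)\big)+O(|z-x|^\beta).$$
Integrate from $0$ to $1$.
\end{proof}

\subsection{Shape}
Let $g$ have periodic type with $Y(g)<\infty$, and let $h$ be as in Subsection \ref{sub:periodic}. Put $\lambda_c=h'(c)\ne0$. Since the pieces $V_n(c)$ shrink exponentially, $|\lambda_c|<1$. Take one copy of $\C$ for each critical point. Let $A_n$ map $V_n(c)$ into the corresponding copy by $z\mapsto\lambda_c^{-n}(z-c)$, and put
$$G_n=A_n\circ g_n\circ A_n^{-1}.$$
The letter $\theta$ will denote a constant in $(0,1)$, which we enlarge when necessary.

\begin{thm}\label{thm:shape}
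For every piece $W$, the closures of $A_n(h^n(W))$ converge exponentially in the Hausdorff metric. In particular, the pieces $V_n(c)$ converge in shape. The sets $A_n(P\cap V_n)$ converge to a Cantor set $P_*$. On a neighborhood of $P_*$ we have $G_n=G_*+O(\theta^n)$, and $G_*|P_*$ is conjugate to $g|P$. The numbers $\lambda_c$, and these limits up to linear changes of coordinates, are the same for all maps of periodic type that are topologically conjugate to $g$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:rigid}, the quotient of $A_{n+1}\circ h^{n+1}$ by $A_n\circ h^n$ is $1+O(\theta^n)$ on $V$. So $A_n\circ h^n$ converges uniformly and exponentially to a continuous map $H$. This gives the convergence of the sets, with $P_*=H(P)$, and shows that $\diam V_n(c)\asymp|\lambda_c|^n$.

Two distinct points of $P$ are sent by $h^n$ into disjoint $P$-pieces of depth $O(D_n)$. So $H$ is injective on $P$, by \eqref{eq:bg}. For the same reason, there is an $\eta>0$ such that the domain of $G_n$ contains the $2\eta$-neighborhood of $P_*$ for all large $n$. The maps $A_{n+1}\circ h\circ A_n^{-1}={\rm id}+O(\theta^n)$ conjugate $G_n$ to $G_{n+1}$. By the Cauchy estimates, $G_{n+1}-G_n=O(\theta^n)$ on the $\eta$-neighborhood. In the limit, $G_*\circ H=H\circ g$ on $P$.

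Finally, let $k$ be a quasiconformal conjugacy from $g$ to another map. By Theorem \ref{thm:rigid}, $k\circ h\circ k^{-1}$ has the multipliers $\lambda_c$, and in the rescaled coordinates $k$ converges to a linear map.
\end{proof}

\begin{note}
If $Y(g)=\infty$, the pieces $V_n(c)$ shrink faster than exponentially, so $h$ cannot have a non-zero derivative at $c$. For periodic type, the convergence of $Y(g)$ is thus also necessary for the conclusion of Theorem \ref{thm:rigid}.
\end{note}

\section{Parameter space}\label{sect:param}
Let $f$ be a monic centered polynomial of degree $d$, with $b$ distinct critical points $c$ of local degrees $d_c$. Assume that it induces a box map $g$ of periodic type with $Y(g)<\infty$.

\subsection{The renormalization operator}
Let $\cN''$ be the union of the $\eta$-neighborhood of $P_*$ with the interiors of all Jordan curves contained in it. By the maximum principle, $G_n$ converges exponentially on $\cN''$. Choose $\cN\Subset\cN'\Subset\cN''$, each made of one Jordan domain in every component of $\cN''$, with $P_*\subset\cN$.

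Since $g$ is finite-to-one on the Cantor set $P$, the map $G_*$ is not constant on any component. By Hurwitz's theorem, its only critical points are the $b$ origins, with local degrees $d_c$. By {\bf P1}, no origin is mapped to an origin by a positive iterate.

Let $\cB$ be the affine Banach space of bounded holomorphic maps $G$ on $\cN$ such that, at the origin that corresponds to $c$,
$$G(z)-G_*(z)={\rm const}+O(z^{d_c+1}).$$
Thus we normalize the coefficient of $z^{d_c}$. Conjugation by scalings $(\sigma_c)$ multiplies this coefficient by $\sigma_c^{d_c}/\sigma_{c'}$, where $c'$ labels the plane of the critical value. Since $d_c\ge2$, the map $(\sigma_c)\mapsto(\sigma_c^{d_c}/\sigma_{c'})$ is locally invertible. So a small error in the normalization can be corrected in a unique way. We adjust the charts $A_n$ by factors $1+O(\theta^n)$ to have $G_n\in\cB$ for large $n$.

Until it returns, the $g_n$-orbit of a component of $U_{n+1}$ consists of $P$-pieces of depth at least $D_{n+1}$. Replace $h$ by a high iterate. By \eqref{eq:bounds}, the images under $A_n$ of all such pieces are then so small that they lie in a fixed compact subset of $\cN$.

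For $G\in\cB$ near $G_*$, we can therefore compose the branches of $G$ in the way that produces $g_{n+1}$ from $g_n$. We then rescale by factors close to $\lambda_c$ to restore the normalization. The result $\cR G$ is defined and bounded on $\cN'$. Hence the {\bf renormalization operator} $\cR$ is holomorphic, its derivative is compact, and
$$\cR G_n=G_{n+1},\qquad\cR G_*=G_*,\qquad L_n:=D\cR(G_n)=L+O(\theta^n),$$
where $L=D\cR(G_*)$.

\subsection{Variations of the polynomial}
Let $\cE$ be the space of polynomials $v$ such that $v'$ vanishes to order at least $d_c-2$ at each $c$. The subspace $\cT=\{v\in\cE:\deg v\le d-2\}$ has dimension $b$. It is the tangent space to the manifold of monic centered polynomials with the critical multiplicities of $f$.

Each $v\in\cE$ is the velocity of a curve $f_\eps$ of holomorphic maps on a large disk, with critical points $c_\eps$ of degrees $d_c$. Indeed, choose a polynomial $\xi$ such that $v+f'\xi={\rm const}+O((z-c)^{d_c})$ at each $c$, and put
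$$f_\eps=\big(f+\eps(v+f'\xi)\big)\circ({\rm id}+\eps\xi)^{-1}.$$
The velocity of $c_\eps$ is $\xi(c)$. For large $n$, write the iterates of $f_\eps$ that correspond to $g_n$ in affine charts $A_{n,\eps}$ close to $A_n$, chosen so that the result lies in $\cB$. Let $T_nv$ be the velocity of this curve in $\cB$. Then $T_n$ is linear and $T_{n+1}=L_nT_n$.

\begin{lemma}\label{lem:dense}
The closure of $T_n\cE$ contains the range of $L$.
\end{lemma}

\begin{proof}
A vector $u$ in the range of $L$ is holomorphic on $\cN'$. The variation of a branch $f^T$ of $g_n$ is
$$\sum_{i=0}^{T-1}(f^{T-1-i})'\big(f^{i+1}(z)\big)\,v\big(f^i(z)\big).$$
The coefficient of $v(z)$ does not vanish, and it is ${\rm const}+O((z-c)^{d_c})$ near $c$. The other points $f^i(z)$ lie in finitely many disjoint Jordan domains outside $V_n$. So $u$ is realized by a holomorphic function $v$ that vanishes on those domains and is prescribed on $A_n^{-1}(\cN')$. By Runge's theorem, we can approximate $v$ on compact subsets by polynomials with the same jets at the critical points.
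\end{proof}

\begin{lemma}\label{lem:horizontal}
For every $v\in\cE$ there is a $w\in\cT$ such that $T_n(v-w)=O(\theta^n)$, where $\theta$ does not depend on $v$.
\end{lemma}

\begin{proof}
We split $v$ as in \cite{L4}. Let $K$ be the filled Julia set of $f$, which is connected. Let $\Omega$ be a large disk and $\Omega'=f^{-1}(\Omega)$. Take a smooth field $\alpha_0$ on $\overline\Omega\setminus\Omega'$ that equals $0$ near $\partial\Omega$ and $-v/f'$ near $\partial\Omega'$. Extend it to $\Omega\setminus K$ by the equation $v=\alpha_0\circ f-f'\alpha_0$. Then $\dbar\alpha_0$ is bounded and invariant. Extend $\dbar\alpha_0$ by zero and let $\alpha_1$ be its Cauchy transform.

On $\Omega\setminus K$ we can write $\alpha_0-\alpha_1=\alpha_++\alpha_-$, where $\alpha_+$ is holomorphic in $\Omega$, while $\alpha_-$ is holomorphic outside $K$ and vanishes at infinity. Put $\alpha=\alpha_1+\alpha_+$. Then $u=\alpha\circ f-f'\alpha$ is holomorphic in $\Omega'$, and $w=v-u$ agrees with $\alpha_-\circ f-f'\alpha_-$ outside $K$. So $w$ is a polynomial of degree at most $d-2$. Since $u(z)=\alpha(f(c))-f'(z)\alpha(c)+o(|z-c|^{d_c-1})$, we have $u\in\cE$ and $w\in\cT$. Also, under the variation $u$ the point $c$ has velocity $\alpha(c)$.

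Under the variation $u$, the variation of any iterate $f^T$ is $\alpha\circ f^T-(f^T)'\alpha$. Let the chart around $c$ move with the affine field $\alpha(c)+\alpha'(c)(z-c)$. The variation of $G_n$ becomes $\widetilde\alpha_n\circ G_n-G_n'\widetilde\alpha_n$, where $\widetilde\alpha_n$ is the rescaled remainder of $\alpha$. By Proposition \ref{prop:field}, $\widetilde\alpha_n=O(|\lambda_c|^{\beta n})$ in the plane of $c$. Restoring the normalization adds a term of the same order.
\end{proof}

\begin{lemma}\label{lem:vertical}
If $w\in\cT$ and the sequence $T_nw$ is bounded, then $w=0$.
\end{lemma}

\begin{proof}
Let $f_\eps$ have velocity $w$. For $x=f^j(c)$, let $\dot x$ be the velocity of $f_\eps^j(c_\eps)$. We first extend these velocities to a field with bounded $\dbar$-derivative.

Let $\cL_n$ be the union of the domains $f^i(U')$, $0<i\le T$, where $f^T|U'$ runs over the branches of $g_n$. These domains are equal or disjoint, and $\cL_{n+1}\subset\cL_n$. Let $\Theta_n$ be the first landing map from $\cL_n$ to $V_n$, followed by $A_n$. It is conformal on each component. Its continuation for $f_\eps$ defines a holomorphic field
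$$\xi_n=-\partial_\eps\Theta_n/\Theta_n'\qquad\text{on }\cL_n.$$
On each component of $\cL_{n+1}$ we have $\Theta_{n+1}=\Phi\circ\Theta_n$. Here $\Phi$ consists of boundedly many iterates of $G_n$, taken within a fixed compact subset of $\cN$, followed by the rescaling in the definition of $\cR$. Therefore
\begin{equation}\label{eq:xi}
\big|\Theta_{n+1}'\cdot(\xi_{n+1}-\xi_n)\big|=\big|(\partial_\eps\Phi)\circ\Theta_n\big|\lesssim\|T_nw\|\lesssim1.
\end{equation}
Take a smooth function $\chi$ with compact support in $\cN$, equal to $1$ near $P_*$. Fix a large $n_0$ and put
$$\alpha_N=(\chi\circ\Theta_{n_0})\,\xi_{n_0}+\sum_{n=n_0+1}^{N}(\chi\circ\Theta_n)(\xi_n-\xi_{n-1}).$$
By \eqref{eq:xi}, the terms have uniformly bounded $\dbar$-derivatives. By \eqref{eq:bounds}, there is a $k$ such that $\chi=1$ on $\Theta_n(\cL_{n+k})$ for all $n\ge n_0$. So the $\dbar$-derivative of the $n$-th term is supported in $\cL_n\setminus\cL_{n+k}$, and these sets have bounded overlap. Thus $\dbar\alpha_N$ is uniformly bounded, and a subsequence of $\alpha_N$ converges to a compactly supported field $\alpha$ with bounded $\dbar\alpha$.

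At $x=f^j(c)$ we have $\alpha_N(x)=\xi_N(x)$. If $j=0$, this equals $\dot x$. If $j\ge1$ and $N$ is large, then $\Theta_N(x)$ is the critical value $G_N(0)$, so
$$\Theta_N'(x)\big(\dot x-\xi_N(x)\big)=(T_Nw)(0).$$
The inverse of $\Theta_N$ maps a disk of fixed radius around $G_N(0)$ into a set whose diameter tends to $0$. So $\Theta_N'(x)\to\infty$, and $\alpha(x)=\dot x$.

Now pull back: replace $\alpha$ by $(\alpha\circ f-w)/f'$. Since $\alpha(f(c))=w(c)$, the new field is continuous at $c$, with value $\dot c$. So it still equals $\dot x$ on the critical orbits. It vanishes at infinity, and its $\dbar$-derivative is the pull-back of $\dbar\alpha$. Iterate this operation and take a limit $\alpha_\infty$ of Ces\`aro means. Then $\alpha_\infty$ vanishes at infinity,
$$w=\alpha_\infty\circ f-f'\alpha_\infty,$$
and $\nu=\dbar\alpha_\infty$ is an invariant coefficient supported on the filled Julia set.

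The critical points of $f$ are recurrent and not periodic, and the closure of their orbits is a Cantor set. So $f$ has no bounded Fatou component. The orbit of almost every point of the Julia set converges to that Cantor set \cite[Theorem 3.9]{Mc1}. Such an orbit contains a point of $V$ whose whole $g$-orbit has level at least $s_0$. By Proposition \ref{prop:marked} and Lemmas \ref{lem:fold} and \ref{lem:lebesgue}, $\nu$ vanishes at almost all points of this kind. Hence $\nu=0$, $\alpha_\infty=0$ and $w=0$.
\end{proof}

\subsection{Hyperbolicity}
\begin{thm}\label{thm:hyp}
The fixed point $G_*$ of $\cR$ is hyperbolic, and its unstable manifold has dimension $b$. For large $n$, the $b$-dimensional space $T_n\cT$ is transversal to the stable manifold at $G_n$.
\end{thm}

\begin{proof}
Since $L$ is compact, there is a $\sigma\in(\theta,1)$ such that no eigenvalue has modulus in $[\sigma,1)$. Let $E^u$ be the spectral subspace of the eigenvalues of modulus at least $1$. It has finite dimension and lies in the range of $L$. Let $E^s_n$ be the space of vectors $v_n$ whose orbit $v_{k+1}=L_kv_k$ is $O(\sigma^k)$. As $L_k\to L$ and spectral gaps are stable, $E^s_n$ is a closed complement of $E^u$ for large $n$.

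Consider the finite-dimensional quotient by $E^s_n$. By Lemma \ref{lem:dense}, $T_n\cE$ maps onto it. By Lemma \ref{lem:horizontal}, so does $T_n\cT$. By Lemma \ref{lem:vertical}, the map from $\cT$ to the quotient is injective. Hence $\dim E^u=b$, and $T_n\cT$ is a complement of $E^s_n$.

Suppose that $Lu=\zeta u$ with $|\zeta|=1$ and $u\ne0$. We look for an orbit of the form $v_k=\zeta^ku+u_k$, $k\ge n$, with $u_k=O(\sigma^k)$. The equation is
$$u_{k+1}-L_ku_k=\zeta^k(L_k-L)u=O(\theta^k).$$
On the space of sequences that are $O(\sigma^k)$, the operator $(u_k)\mapsto(u_{k+1}-Lu_k)$ has a bounded right inverse, because the spectrum of $L$ misses the circle of radius $\sigma$. For large $n$ the same holds with $L_k$ in place of $L$. So the orbit exists. It is bounded and does not decay. Write $v_n$ as $T_nw$ plus a vector in $E^s_n$, with $w\in\cT$. Then $w\ne0$ and $T_kw$ is bounded, against Lemma \ref{lem:vertical}.

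Thus $G_*$ is hyperbolic, and $E^s_n$ is the tangent space of its stable manifold at $G_n$.
\end{proof}

\subsection{Auto-similarity in the Multibrot sets}
Let $b=1$ and $f=z^d+a_\infty$. Necessarily $d\ge3$, since the Yoccoz series diverges in degree two \cite{BH}. Let $\delta$ be the unstable eigenvalue. Parametrize the local unstable manifold by $\Psi(w)$, so that
$$\Psi(0)=G_*,\qquad\Psi'(0)\ne0,\qquad\cR\Psi(w)=\Psi(\delta w).$$
By Theorem \ref{thm:shape}, $\delta$ and the family $\Psi$ depend only on the combinatorics, up to linear changes of coordinates. Let $G_n[a]\in\cB$ be the normalized $n$-th return map of $z^d+a$.

\begin{thm}
There is an $A\ne0$ such that, uniformly for $w$ in a neighborhood of $0$,
$$G_n\big[a_\infty+A\delta^{-n}w\big]\longrightarrow\Psi(w).$$
For a sequence of values $w\ne0$ tending to $0$, there are centers of hyperbolic components $a_n$ with $\delta^n(a_n-a_\infty)\to Aw$.
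\end{thm}

\begin{proof}
Use coordinates in which the stable and unstable manifolds are the axes, and $w$ is the coordinate on the second. By Theorem \ref{thm:hyp} and the graph transform, for large $n$ the curve $a\mapsto G_n[a]$ contains a graph through $G_n$ over a fixed $w$-disk. These graphs converge exponentially to the axis. So the inverse of $\cR$, between consecutive graphs, has the form $w\mapsto\delta^{-1}w\,(1+\eps_n(w))$ with $\eps_n=O(\theta^n)$. Compose these maps from level $n$ back to a fixed level and multiply by $\delta^n$. By dominated convergence, the result tends to a non-zero linear map. This proves the first assertion.

For the second, let $O$ be the union of the sets $A_n(h^n(W))$ over the $P$-pieces $W$ of depth $T+1$. Fix $T$ so large that $O$ lies in a fixed compact subset of $\cN$ for all large $n$. The set $G_n(\partial O)$ lies on the boundaries of the corresponding sets of depth $T$. By Lemma \ref{lem:compare} and \eqref{eq:bg}, its distance to $O$ is bounded below independently of $n$. Fix a large $n$. Then $P_*\subset O$. Moreover, for small $w$ the map $\Psi(w)$ sends $\partial O$ outside $\overline O$, and $0$ is its only critical point in $\overline O$.

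Consequently, the backward orbits of $0$ of length $j$ within $O$ form a finite branched cover of a fixed $w$-disk. The values of $w$ for which one of them starts at $0$ form an analytic set. It omits $w=0$, so it is discrete. We claim that the union $\mathcal Z$ of these sets accumulates at $0$.

Suppose that it does not. Then the precritical points in $P_*$, which are dense there, move holomorphically and without collisions over a fixed disk. By the $\lambda$-lemma \cite{MSS}, they define a holomorphic motion $x(w)$ of $P_*$ that fixes $0$ and conjugates $G_*$ to $\Psi(w)$. Let $x,x'$ be distinct non-zero points of the critical orbit. With $\lambda=\lambda_{c_0}$, the points $\lambda^kx$ and $\lambda^kx'$ belong to this orbit too. The definition of $\cR$ gives, near $w=0$,
$$\frac{(\lambda^kx)(w)}{(\lambda^kx')(w)}=\frac{x(\delta^kw)}{x'(\delta^kw)}.$$
The left side omits $0$, $1$ and $\infty$ on a fixed disk, so its derivative at $0$ is bounded in $k$. As $|\delta|>1$, the quotient $x(w)/x'(w)$ has derivative zero at $0$. Thus every point $x$ of the critical orbit has velocity $qx$, for a common $q$. Differentiating the conjugacy, we find
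$$\Psi'(0)=q\,(G_*-zG_*')$$
on the critical orbit, and hence on $\cN$. The coefficient of $z^d$ vanishes on the left, so $q=0$. This contradicts $\Psi'(0)\ne0$ and proves the claim.

Each $w\in\mathcal Z$ is an isolated zero of some function $w\mapsto\Psi(w)^j(0)$. By the first assertion and Hurwitz's theorem, $G_n[a]^j(0)$ vanishes at a parameter $a_n=a_\infty+A\delta^{-n}(w+o(1))$. The critical point of $z^d+a_n$ is then periodic.
\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Moduli}
Let $E\Subset\Omega$ be Jordan domains. Besides the Gr\"otzsch inequality, we use three standard facts; see \cite{Mc1}.
\begin{itemize}
\item $2\pi\md(\Omega\setminus E)\le\log(\diam\Omega/\diam E)+C$.
\item If $\md(\Omega\setminus E)$ is large, this annulus contains a round one, centered at any given point of $E$, whose modulus is smaller by at most a constant.
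\item If $G:\Omega\to\Omega'$ is proper and $E$ is a component of the preimage of a Jordan domain $E'\Subset\Omega'$, then $\md(\Omega\setminus E)\ge\md(\Omega'\setminus E')/\deg G$.
\end{itemize}
For small moduli, the last estimate can be greatly improved.

\begin{Clem}[Kahn and Lyubich \cite{KL1}]
Let $G:(\Omega,F,E)\to(\Omega',F',E')$ be a branched covering between two nests of Jordan disks, with degree $N$ on $\Omega$ and degree $d_0$ on $F$. Let $\eta\in(0,1]$ and suppose that $\md(F'\setminus E')>\eta\md(\Omega\setminus E)$. There is an $\eps=\eps(\eta,N)>0$ such that, if $0<\md(\Omega\setminus E)<\eps$, then
$$\md(\Omega'\setminus E')<2\eta^{-1}d_0^2\,\md(\Omega\setminus E).$$
\end{Clem}

\subsection{Distortion}
\begin{Dlem}
Let $G:\Omega\to\Omega'$ be a proper map of degree at most $N$ between Jordan domains. Let $E_2\subset E_1\Subset\Omega$ be Jordan domains with $\md(\Omega\setminus E_1)\ge\eta$. If $G$ takes some value $e$ times in $E_2$, counting multiplicity, then
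$$\log\frac{\diam E_1}{\diam E_2}\le\frac1e\log\frac{\diam G(E_1)}{\diam G(E_2)}+C(N,\eta).$$
\end{Dlem}

\begin{proof}
Uniformize both domains so that this value, and one of its preimages in $E_2$, are at $0$. Then $E_1$ and $G(E_1)$ lie in a disk $\D(0,\rho)$ with $\rho=\rho(\eta)<1$, so the ratios of diameters change by bounded factors. The map becomes a Blaschke product with zeros $z_i$.

Let $\sigma_j=\sup_{E_j}|z|\asymp\diam E_j$. The set $E_j$ meets a circle $|z|=\sigma$, with $\sigma\in[\sigma_j/2,\sigma_j)$, whose distance to every zero is $\gtrsim\sigma_j/N$. Therefore
$$\diam G(E_j)\asymp\sup_{E_j}|G|\asymp\prod_i\max(\sigma_j,|z_i|).$$
In the quotient of the product for $j=1$ by that for $j=2$, every factor is at least $1$, and $e$ of them equal $\sigma_1/\sigma_2$.
\end{proof}

\subsection{Hyperbolic metric and vector fields}
Let $S'\subset S$ be hyperbolic surfaces. If $S'$ omits a point at distance at most $R$ from $z$ in $S$, the ratio of their hyperbolic densities at $z$ exceeds a constant larger than $1$ that depends only on $R$; see \cite{Mc1}.

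A continuous vector field with bounded $\dbar$-derivative has local modulus of continuity $O(r\log\frac1r)$. If the derivative has compact support and the field vanishes at infinity, the field is the Cauchy transform of its derivative. For a fixed support and a fixed bound, these fields form a compact family.

\end{document}
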